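\documentclass{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{Q}[thm]{Question}

\newcommand{\bd}{\mathbf{d}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\ock}{\omega_1^{ck}}
\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\conv}{{\downarrow}}

\begin{document}

\title{Highness for Isomorphism, $\beta$-Models, and Minimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calvert, Franklin, and Turetsky characterized the degrees that are (uniformly) high for isomorphism as those that (uniformly) compute paths through all ill-founded computable trees. We extend this from the computable trees to all the trees in a $\beta$-model, and we determine which forms of highness for isomorphism have minimal degrees. Every degree that is high for isomorphism is the join of two smaller such degrees, and every reticently or loquaciously high degree is PA over another of its kind. In contrast, the class of uniformly high degrees has minimal elements, one of them below Kleene's $\sO$.
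\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A highness notion picks out the oracles that can solve every solvable computable instance of some problem. The best understood example is the class of PA degrees, for which the problem is to find a path through an infinite binary tree. A PA degree always does more than it is asked to do: it bounds an entire Scott set, and so it solves many noncomputable instances as well. It also has strength to spare, since there is always a smaller PA degree below it \cite{JS72,Sim77}. This paper asks whether the same is true when the problem is to find an isomorphism.

Franklin and Solomon studied the oracles that are of no help with this problem \cite{FS14}. The opposite extreme was introduced by Calvert, Franklin, and Turetsky \cite{CFT23}, who later refined the uniform notion according to its behavior on unsolvable instances \cite{CFT25}. Franklin, Rossegger, and Turetsky have since considered the restriction to structures of a given Scott rank \cite{FRT26}.

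\begin{dfn}[\cite{CFT23,CFT25}]
A degree $\bd$ is \emph{high for isomorphism} if it computes an isomorphism between any two isomorphic computable structures. It is \emph{uniformly} high for isomorphism if one $\bd$-computable procedure does this from indices for the structures. It is \emph{reticently} high if the procedure can be chosen to give no output when there is no isomorphism, and \emph{loquaciously} high if it can be chosen always to produce a total function.
\end{dfn}

The four kinds of highness \emph{for paths} and \emph{for descending sequences} are defined in the same way, using ill-founded computable subtrees of $\omega^{<\omega}$ and ill-founded computable linear orders. We will use the following results, the first of which is the basic characterization in the subject.

\begin{thm}[{\cite[2.6, 2.18, 4.15, 5.2]{CFT23}, \cite[Section 3]{CFT25}}]\label{thm:known}\hfill
\begin{enumerate}
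\item In each of the four senses, highness for isomorphism is equivalent to highness for paths. In the first two senses, it is also equivalent to highness for isomorphism for Harrison orders.
\item A degree is reticently high for isomorphism if and only if it is reticently high for descending sequences, if and only if it enumerates every $\Sigma^1_1$ set.
\item A degree that is PA over one that is uniformly (loquaciously) high for descending sequences is uniformly (loquaciously) high for isomorphism.
\end{enumerate}
\end{thm}

It is also known that there is no least degree that is high for isomorphism, since $\sO$ is the join of two uniformly high degrees whose common lower bounds are all hyperarithmetic \cite[2.16]{CFT23}. To our knowledge, the existence of minimal elements has not been settled for any of the four classes.

In Section~\ref{sec:beta}, we strengthen Theorem~\ref{thm:known}(1) by showing that a (uniformly) high degree is (uniformly) high relative to every member of some $\beta$-model. In Section~\ref{sec:split}, we use this to split every high degree into two smaller ones while avoiding any nonhyperarithmetic cone. In Section~\ref{sec:games}, we show that the reticent and loquacious classes have no minimal elements either, and we prove the converse of Theorem~\ref{thm:known}(3) in the loquacious case. Section~\ref{sec:minimal} contains our main construction, which shows that the uniform notion behaves differently: there is a degree that is uniformly high for isomorphism such that no smaller degree is even uniformly high for descending sequences. Some questions are collected in Section~\ref{sec:end}.

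\section{Highness for isomorphism and $\beta$-models}\label{sec:beta}

We identify countable objects with sets that code them, and we call $Z$ \emph{hyperlow} if $\omega_1^Z=\ock$. Three classical facts will be needed; see \cite{Sac90}.
\begin{itemize}
\item (Gandy) Every nonempty $\Sigma^1_1(Y)$ class has a member $X$ with $\omega_1^{Y\oplus X}=\omega_1^Y$.
\item (Kreisel) If $Y$ is not hyperarithmetic, then every nonempty $\Sigma^1_1$ class has a member that does not compute $Y$.
\item (Spector) Every well order hyperarithmetic in $Z$ has type less than $\omega_1^Z$.
\end{itemize}

Fix a uniform listing $(T_e^X)_{e\in\omega}$ of the nonempty trees primitive recursive in $X$, and write $T_e$ for $T_e^\emptyset$. Every $\Pi^0_1(X)$ class is, uniformly, the set of paths through one of these trees, and the ranks of the well-founded ones are exactly the ordinals below $\omega_1^X$. We give ill-founded trees rank $\infty$.

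A \emph{homomorphism} of trees is a map that preserves length and extension, and so carries paths to paths. If the rank of $S$ is at most that of $T$, then there is a homomorphism from $S$ to $T$: working up from the root, send each node to a node of at least the same rank.

\begin{dfn}
A degree $\bd$ is \emph{(uniformly) high relative to $X$} if it computes $X$ and computes a path through every ill-founded $T_e^X$ (uniformly in $e$).
\end{dfn}

Such a degree computes a member of every nonempty $\Sigma^1_1(X)$ class, and in particular an isomorphism between any two isomorphic $X$-computable structures. The next proof adapts the folklore argument given in \cite[2.9]{CFT23}. The difference is that we keep the maps that witness the comparisons of ranks.

\begin{lem}\label{lem:transfer}
Suppose $\bd$ is (uniformly) high relative to $Y$ and $\sQ$ is a nonempty $\Sigma^1_1(Y)$ class. Then there is an $X\in\sQ$ such that $\bd$ is (uniformly) high relative to $Y\oplus X$.
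\end{lem}

\begin{proof}
Consider the $\Sigma^1_1(Y)$ class of tuples $(X,r,(p_e,q_e)_{e\in\omega})$ such that $X\in\sQ$, $r\in\omega^\omega$, and
\[
p_e:T_e^{Y\oplus X}\to T^Y_{r(e)}\qquad\text{and}\qquad q_e:T^Y_{r(e)}\to T_e^{Y\oplus X}
\]
are homomorphisms for every $e$. If $X\in\sQ$ satisfies $\omega_1^{Y\oplus X}=\omega_1^Y$, then each $T_e^{Y\oplus X}$ has the same rank as some $T^Y_i$. Thus the class is nonempty, and $\bd$ computes a member of it.

For this member, if $T_e^{Y\oplus X}$ is ill founded, then $p_e$ shows that $T^Y_{r(e)}$ is too. Then $\bd$ can compute a path through $T^Y_{r(e)}$ and apply $q_e$ to it. This preserves uniformity.
\end{proof}

Recall that a \emph{$\beta$-model} is a Turing ideal $\sM$ that contains a member of every nonempty $\Sigma^1_1(X)$ class with $X\in\sM$ (see \cite[Chapter VII]{Sim09}). In particular, it is closed under the jump.

\begin{thm}\label{thm:beta}
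A degree $\bd$ is (uniformly) high for isomorphism if and only if there is a $\beta$-model $\sM$ such that $\bd$ is (uniformly) high relative to every member of $\sM$. In particular, $\bd$ is high for isomorphism if and only if it computes every member of some $\beta$-model.
\end{thm}

\begin{proof}
Suppose $\bd$ is (uniformly) high for isomorphism. By Theorem~\ref{thm:known}, it is (uniformly) high relative to $Y_0=\emptyset$. Given $Y_n$, choose an $m\le n$ and a nonempty $\Sigma^1_1(Y_m)$ class, and let $Y_{n+1}=Y_n\oplus X$ for the $X$ given by Lemma~\ref{lem:transfer}. We dovetail these choices so that every nonempty $\Sigma^1_1(Y_m)$ class, for every $m$, is eventually treated. The sets computable from some $Y_n$ then form the required $\beta$-model.

For the converses, we use Theorem~\ref{thm:known} and the fact that a $\beta$-model contains $\emptyset$ and a path through each ill-founded computable tree.
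\end{proof}

\subsection{Reduction to a single linear order}

For the rest of the paper, $\sH=(\omega,\prec)$ is a computable linear order of type $\ock(1+\mathbb{Q})$ \cite{Har68} with least element $0$. We write $W$ for its well-founded part, and we call the points outside $W$ \emph{nonstandard}. The symbol $<$ always refers to the usual order on numbers.

\begin{dfn}
Let $\sL$ be a computable linear order whose well-founded part has type $\ock$. An \emph{$\sL$-ranking} specifies, for each $e$, a point $x_e\in\sL$ together with homomorphisms in both directions between $T_e$ and the tree of finite descending sequences below $x_e$.
\end{dfn}

As $x$ varies, the rank of the tree of descending sequences below $x$ takes every computable value and the value $\infty$. So the $\sL$-rankings form a nonempty $\Sigma^1_1$ class. In any ranking, $T_e$ is ill founded exactly when $x_e$ is in the ill-founded part of $\sL$, and the ranking converts a descending sequence below $x_e$, term by term, into a path through $T_e$.

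\section{Splitting the degrees that are high for isomorphism}\label{sec:split}

We now show that every degree that is high for isomorphism splits, as $\sO$ does.

\begin{thm}\label{thm:split}
Suppose $\bd$ is high for isomorphism and computes the nonhyperarithmetic set $Y$. Then $\bd=\bc_0\vee\bc_1$, where $\bc_0$ and $\bc_1$ are high for isomorphism and neither computes $Y$.
\end{thm}

The plan is to copy each $\bd$-computable descending sequence into a larger order. Each descent of the original then gives us room to halve an interval finitely many times, and each halving pays for one attempt to diagonalize.

\begin{proof}
Let $\sK=\omega^{\sH}$ be the computable order of finite formal sums $\omega^{x_0}+\dots+\omega^{x_{k-1}}$ with $x_0\succeq\dots\succeq x_{k-1}$, compared and added as Cantor normal forms. Its well-founded part consists of the sums whose exponents are all in $W$. Each of its other points is therefore at least $\omega^x$ for some nonstandard $x$. It follows that a degree is high for paths if it computes a $\sK$-ranking and, for every nonstandard $x$, a descending sequence below $\omega^x$.

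Let $\sM$ be a $\beta$-model below $\bd$. It contains a $\sK$-ranking $Z$ with $Y\not\le_T Z$. Indeed, if $Y\notin\sM$, then any ranking in $\sM$ will do, and if $Y\in\sM$, then the rankings that do not compute $Y$ form a nonempty $\Sigma^1_1(Y)$ class by Kreisel's theorem. Fix a set $D\in\bd$, and note that $Z'\le_T D$.

We first describe how to write one $D$-computable sequence $G$. Its entries are pairs $(e,y)\in\omega\times\sK$ and the \emph{neutral} symbols $0$, $1$, and $\square$.

\emph{Column $e$} reads the values $\Phi_e^D(0),\Phi_e^D(1),\dots$ as they converge, for as long as they descend in $\sH$. We arrange that at most one term is read at each stage. A \emph{guess} is a pair $(n,I)$ with $I\subseteq\{0,\dots,n-1\}$, and columns will give \emph{tokens} to guesses. A column $e$ that has read a term keeps an interval $[u_e,v_e]$ of $\sK$ with
\[
v_e=u_e+\omega^x\cdot 2^t,
\]
where $x$ is its latest term and $t$ is the number of its unspent tokens. Initially $u_e=0$. When $t>0$, the \emph{midpoint} of the interval is $u_e+\omega^x\cdot2^{t-1}$. Stage $s$ has three steps.

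\begin{enumerate}
\item If column $e$ reads a new term, we cancel its unspent tokens and give one new token to each guess $(n,I)$ with $n\le s$ and $e\in I$. We redefine $v_e$ by the displayed equation and write $(e,v_e)$.

\item We consider the guesses $(n,I)$ with $n\le s$ in turn. If $n$ has not yet acted and $(n,I)$ holds a token from every $e\in I$, it spends these tokens on the following \emph{test}. For $e\in I$, let $w_e$ be the midpoint of column $e$ before the token is spent. Call a string \emph{allowed} if every pair $(e,y)$ in it with $e<n$ has $e\in I$ and $y\succeq w_e$. Let $\sigma$ be the string written so far, and ask $Z'$ whether there are allowed $\tau_0,\tau_1$ and a $k$ with
\[
\Phi_n^{Z\oplus\sigma\tau_0}(k)\conv\ne\Phi_n^{Z\oplus\sigma\tau_1}(k)\conv .
\]
If so, then $n$ \emph{acts}: we write a $\tau_i$ whose value differs from $Y(k)$, and we set $v_e=w_e$ for $e\in I$. If not, we set $u_e=w_e$ for $e\in I$.

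\item We write $D(s)$.
\end{enumerate}

The intervals of each column are nested. Moreover, $v_e$ strictly decreases whenever it is redefined in step (1), because $\omega^x\cdot2^t\prec\omega^{x'}$ when $x\prec x'$.

\begin{claim}
$Z\oplus G$ is high for paths.
\end{claim}

\begin{proof}
Let $x$ be nonstandard. Some column $e$ reads an infinite descending sequence below $x$, and for this column we always have $v_e\prec\omega^x$. Go to a stage after which no $n\le e$ acts. Any pair $(e,y)$ written later has $y\succeq v_e$ just after it is written, so step (1) eventually writes a pair $(e,y')$ with $y'\prec y$. The set of these $y$ is c.e.\ in $G$, has no least element, and has an element below $\omega^x$. So $G$ computes a descending sequence below $\omega^x$.
\end{proof}

\begin{claim}
$Y\not\le_T Z\oplus G$.
\end{claim}

\begin{proof}
Suppose $\Phi_n^{Z\oplus G}=Y$. Then $n$ never acts. Let $I$ be the set of columns $e<n$ that read infinitely many terms, so that $(n,I)$ is tested infinitely often. Fix one of these tests so late that afterwards no $m<n$ acts, and no column $e<n$ outside $I$ reads a term or has a token spent. Let $\sigma$ and the $w_e$ be as in this test.

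The answer to the test is negative, so $u_e\succeq w_e$ from then on for all $e\in I$. Any later pair $(e,y)$ with $e<n$ is written either in step (1) or by some $m>n$ that spends a token of column $e$. In both cases, $e\in I$ and $y\succeq u_e\succeq w_e$. So every $\tau$ with $\sigma\tau\subset G$ is allowed in the sense of our test. We can now compute $Y(k)$ from $Z$ by searching for any allowed $\tau$ with $\Phi_n^{Z\oplus\sigma\tau}(k)\conv$, which is a contradiction.
\end{proof}

Neither claim is affected if further neutral symbols are written between steps. We therefore run two copies of the construction to produce $G_0$ and $G_1$. At each stage, the copies perform steps (1) and (2) one after the other, and whenever one of them writes a symbol, the other writes $\square$. They then perform step (3) together. The positions at which neither sequence has $\square$ spell out $D$, so we may take $\bc_i=\deg(Z\oplus G_i)$.
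\end{proof}

No hyperarithmetic set bounds a $\beta$-model, so we may take $Y\in\bd$.

\begin{cor}\label{cor:nomin}
Every degree that is high for isomorphism is the join of two strictly smaller such degrees. In particular, this class has no minimal element.
\end{cor}

\section{Reticence and loquacity}\label{sec:games}

For the two strongest notions, we can leave a PA degree's worth of room.

\begin{thm}\label{thm:PA}
Every degree that is loquaciously (reticently) high for isomorphism is PA over a degree that is loquaciously (reticently) high for isomorphism.
\end{thm}

We use two games. Each begins with a string $\sigma\in\omega^{<\omega}$. In each round, Player I makes a request $r\in\omega$ and Player II appends a reply to the string. In the \emph{loquacious game}, the reply must be a single number that is at least $r$. In the \emph{reticent game}, it must be a finite string whose $\prec$-least entry is $r$. If $A$ is a set of strings closed under extension, we say that II \emph{avoids $A$ from $\sigma$} if II has a strategy that keeps the string out of $A$ forever.

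The next lemma is analogous to the pure decision property of Laver forcing (see \cite[Section 7.3]{BJ95}).

\begin{lem}\label{lem:decide}
Let $A$, $B_0$, and $B_1$ be closed under extension, with $B_0\cap B_1=\emptyset$. In either game, if II avoids $A$ from $\sigma$, then II avoids $A\cup B_0$ or $A\cup B_1$ from $\sigma$.
\end{lem}

\begin{proof}
Suppose not. By open determinacy, Player I has strategies $S_0$ and $S_1$ such that $S_i$ forces the string into $A\cup B_i$. We play II's strategy for avoiding $A$ against both at once. Call $S_i$ \emph{active} until its play has reached $A\cup B_i$. Each active strategy has a pending request, and we submit the largest pending request to II. Here we use $<$ in the loquacious game and $\prec$ in the reticent game.

In the loquacious game, II's reply answers all pending requests. In the reticent game, if the request submitted is that of $S_i$, then everything appended since $S_i$ made that request forms a legal reply to it, and any smaller request remains pending.

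In both games, some active strategy receives a reply in every round. No $S_i$ can receive infinitely many replies while it is active, so both eventually become inactive. The string is not in $A$, so it is then in $B_0\cap B_1$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PA}]
Let $\bd$ be the given degree, and use the corresponding game. By Lemma~\ref{lem:transfer}, $\bd$ is high relative to some $\sH$-ranking $Z$. Let $B_{n,i}=\{\sigma:\Phi_n^{Z\oplus\sigma}(n)\conv=i\}$. Consider the assignments of a string $\sigma_\rho$ and a bit $i_\rho$ to each $\rho\in\omega^{<\omega}$ such that
\begin{itemize}
\item $\sigma_{\langle\rangle}$ is empty, and $\sigma_{\rho r}$ is $\sigma_\rho$ followed by a legal reply to $r$; and
\item $\sigma_\rho\notin A_\rho$, where $A_\rho=\bigcup_{n\le|\rho|}B_{n,i_{\rho\uhr n}}$.
\end{itemize}
We can build such an assignment by recursion, maintaining that II avoids $A_\rho$ from $\sigma_\rho$. The bit $i_{\langle\rangle}$ comes from Lemma~\ref{lem:decide} with $A=\emptyset$. Given $\rho$ and $r$, we let II's strategy choose $\sigma_{\rho r}$ and then use the lemma to choose $i_{\rho r}$. The class of assignments is arithmetic in $Z$, so $\bd$ computes one of them.

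For any $\bd$-computable sequence of requests $F$, the sequence $G=\bigcup_n\sigma_{F\uhr n}$ is $\bd$-computable. So is the $\{0,1\}$-valued function $n\mapsto i_{F\uhr n}$, which is diagonally noncomputable relative to $Z\oplus G$. Thus $\bd$ is PA over $\bc=\deg(Z\oplus G)$, and it remains to choose $F$.

In the reticent case, let $F$ enumerate the $\Sigma^1_1$ set of nonstandard points. Then $G$ enumerates the same set. Using $Z$, the degree $\bc$ enumerates $\{e:T_e\text{ is ill founded}\}$, and hence every $\Sigma^1_1$ set.

In the loquacious case, let $F(x)$ be the first output of $\bd$'s total procedure on the tree of descending sequences below $x$. Let $g(x)$ be the $\prec$-greatest $y\prec x$ with $y\le G(x)$, if there is one. Since $G(x)\ge F(x)$, if $x$ is nonstandard, then $g(x)$ exists and is nonstandard. Given $e$, we iterate $g$ from $x_e$ and use $Z$ to convert the result into a path through $T_e$. If we reach a point at which $g$ is undefined, which $G$ can recognize, we output zeros from then on. So $\bc$ is loquaciously high for paths.
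\end{proof}

Together with Theorem~\ref{thm:known}, this gives an exact characterization.

\begin{cor}\label{cor:converse}
A degree is loquaciously (reticently) high for isomorphism if and only if it is PA over a degree that is loquaciously (reticently) high for descending sequences. Neither of these two classes has a minimal element.
\end{cor}

\section{Minimality and uniform highness}\label{sec:minimal}

Uniform highness lies between the notions of the last two sections, so one might expect the same answer for it. This is not what happens.

\begin{thm}\label{thm:minimal}
There is a degree $\bd$ that is uniformly high for isomorphism such that no degree $\bc<\bd$ is uniformly high for descending sequences. Such a degree can be found above any given hyperlow set, and one can be found strictly below $\sO$.
\end{thm}

A uniform procedure must eventually answer every solvable instance, but it may take as long as it likes. We will build a procedure whose delays force every other procedure computed from it to reveal the whole oracle through the timing of its own answers.

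We will use two consequences of Spector's theorem.

\begin{lem}\label{lem:overspill}
Let $Z$ be hyperlow.
\begin{enumerate}
\item Every $Z$-computable descending sequence in $\sH$ has a nonstandard point below all of its terms.
\item There is a nonstandard $\delta$ such that no descending sequence below $\delta$ is arithmetic in $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
In each case, the points with the required property form a set that is hyperarithmetic in $Z$ and contains $W$. This set cannot equal $W$, which has type $\ock$.
\end{proof}

\subsection{Plays and transducers}

\begin{dfn}
A \emph{move} is a pair $(y,x)$ with $y\preceq x$. Moves are coded by numbers, and the \emph{pass} $(0,0)$ has code $0$. A \emph{cut} is an initial segment of $\sH$. The move $(y,x)$ \emph{crosses} a cut $C$ if $y\in C$ and $x\notin C$. It \emph{covers} a point $z$ if $y\prec z\preceq x$, that is, if it crosses $C_z=\{u:u\prec z\}$.

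A \emph{play} is a finite or infinite sequence of moves, and it crosses or covers whatever its moves do. It is \emph{safe} if it does not cross $W$. It is \emph{complete} if it is safe and covers every nonstandard point.
\end{dfn}

A safe move that covers a nonstandard point has a nonstandard lower endpoint. In a complete play, this endpoint must be covered in its turn, so a complete play contains infinitely many distinct moves.

\begin{lem}\label{lem:plays}
Every degree that is uniformly high for descending sequences computes a complete play. Every degree that computes a complete play and an $\sH$-ranking is uniformly high for isomorphism.
\end{lem}

\begin{proof}
For the first statement, ask for a descending sequence below each $x$, and list the move $(y,x)$ if the first term converges to some $y\prec x$. If $x$ is nonstandard, this happens and $y$ is nonstandard. If $x\in W$, the move is automatically safe.

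For the second, let $g(z)$ be the lower endpoint of the first move that covers $z$. This takes nonstandard points to smaller nonstandard points. If $T_e$ is ill founded, then iterating $g$ from $x_e$ and applying the ranking gives a path through $T_e$.
\end{proof}

An \emph{operator} is a map $\Psi$ from finite plays to finite plays that preserves extension. For an infinite play $P$, we put $\Psi(P)=\bigcup_n\Psi(P\uhr n)$. A \emph{transducer} is an operator that takes complete plays to complete plays. Transducers will serve as our forcing conditions, much as Sacks's pointed perfect trees \cite{Sac71} do in constructions of minimal upper bounds. Our goal is the following.

\begin{prop}\label{prop:step}
Let $Z$ be hyperlow, and let $\Psi$ be a $Z$-computable operator. There is a transducer $\Delta$ with $Z\oplus\Delta$ hyperlow such that, for every complete play $P$, if $\Psi(\Delta(P))$ is complete, then it computes $Z\oplus\Delta(P)$.
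\end{prop}

\subsection{Good cuts and frames}

We first look for cuts that $\Psi$ treats in the way that it must treat $W$.

\begin{dfn}
A cut $C$ is \emph{good} for $\Psi$ if the following hold for every finite play $\sigma$ that does not cross $C$:
\begin{itemize}
\item[(G1)] $\Psi(\sigma)$ does not cross $C$; and
\item[(G2)] for all $y\in C$ and $x\notin C$, there is a finite play $\tau$, all of whose endpoints are $\succ y$, such that $\Psi(\sigma\tau)$ covers $x$.
\end{itemize}
A point $z$ is \emph{good} if $C_z$ is. A \emph{frame} for $\Psi$ below $b$ consists of a nonstandard point $a$ and two infinite sequences of good points $(\gamma_i)$ and $(\alpha_i)$ with
\[
b\succ\gamma_0\succ\gamma_1\succ\cdots\succ\alpha_0\succ\alpha_1\succ\cdots\succ a .
\]
\end{dfn}

\begin{lem}\label{lem:dichotomy}
Let $Z$ be hyperlow, and let $\Psi$ be a $Z$-computable operator.
\begin{enumerate}
\item If $W$ is not good for $\Psi$, there is a computable transducer $\Delta$ such that $\Psi(\Delta(P))$ is never complete.
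\item If $W$ is good for $\Psi$, then below every nonstandard $b$ there is a frame $F$ for $\Psi$ with $Z\oplus F$ hyperlow.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If (G1) fails for a safe $\sigma$, let $\Delta(\rho)=\sigma\rho$. Then $\Psi(\Delta(P))$ is not safe. If (G2) fails for $\sigma$, $y$, and $x$, let $\Delta(\rho)=\sigma\rho'$, where $\rho'$ is obtained from $\rho$ by deleting the moves with lower endpoint $\preceq y$. This is a transducer because $y\in W$, and $\Psi(\Delta(P))$ never covers the nonstandard point $x$.

(2) We first show that there is a nonstandard good point below every nonstandard point. Suppose there is none below $\delta$. We may lower $\delta$ so that it is as in Lemma~\ref{lem:overspill}(2).

For a point $z\ne0$ that is not good, take the first counterexample $\sigma$ or $(\sigma,y,x)$ to the goodness of $C_z$. Let $V$ be the finite set consisting of $0$, the endpoints in $\sigma$ and $\Psi(\sigma)$, and $y$ and $x$ if they are present. The same counterexample works for any cut that agrees with $C_z$ on $V$. Let $p(z)$ be the $\prec$-greatest element of $V\cap C_z$.

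If $z$ were nonstandard and $p(z)\in W$, then $W$ would agree with $C_z$ on $V$, and so $W$ would not be good. Thus $p$ takes nonstandard points below $\delta$ to smaller nonstandard points. Since $p$ is arithmetic in $Z$, iterating it contradicts the choice of $\delta$.

It follows that there are descending sequences of good points below $b$. These form a class that is arithmetic in $Z$, so Gandy's theorem gives one, $(\gamma_i)$, whose join with $Z$ is hyperlow. By Lemma~\ref{lem:overspill}(1), there is a nonstandard point below all of its terms. Below that point we choose $(\alpha_i)$ in the same way, keeping $Z\oplus(\gamma_i)\oplus(\alpha_i)$ hyperlow, and a second use of Lemma~\ref{lem:overspill}(1) gives $a$.
\end{proof}

Given a frame, let $C_\gamma=\bigcap_iC_{\gamma_i}$ and $C_\alpha=\bigcap_iC_{\alpha_i}$. A move or play is \emph{tame} if it crosses neither of these cuts. An \emph{upper move} is one with both endpoints outside $C_\gamma$. Passes and upper moves are tame and safe, and they cover no $\alpha_i$.

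\begin{lem}\label{lem:frame}
Fix a frame for $\Psi$, and let $\sigma$ be a finite tame play.
\begin{enumerate}
\item The play $\sigma$ covers only finitely many $\alpha_i$, and $\Psi(\sigma)$ covers $\alpha_i$ only if $\sigma$ does. The same holds for the $\gamma_i$.
\item For every $x\notin C_\gamma$, there is a nonempty finite sequence $\tau$ of upper moves such that $\Psi(\sigma\tau)$ covers $x$.
\item There is a finite sequence $\tau$ of upper moves with $|\Psi(\sigma\tau)|>|\Psi(\sigma)|$.
\end{enumerate}
\end{lem}

\begin{proof}
A move that covers infinitely many $\alpha_i$ crosses $C_\alpha$, and similarly for the $\gamma_i$. Together with (G1), this gives (1). For (2), choose a $\gamma_i\preceq x$ that $\sigma$ does not cover, and apply (G2) to $C_{\gamma_i}$ with $y=\gamma_{i+1}$. We may append $(\gamma_0,\gamma_0)$ to make $\tau$ nonempty. For (3), apply (2) to some $\gamma_i$ that $\Psi(\sigma)$ does not cover.
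\end{proof}

We also need to make plays tame. For $z\succ a$, define a move $m_z=(y,z)$ as follows. The point $y$ is the first $\gamma_i\prec z$ if there is one, otherwise the first $\alpha_i\prec z$ if there is one, and otherwise $a$. This move is tame and safe, and it covers $z$. For a move $m=(y,x)$ with code $n$, let $E(m)$ be the finite play consisting of
\[
(\min\nolimits_\prec\{y,a\},\ \min\nolimits_\prec\{x,a\})
\]
followed by the moves $m_z$ with $z\succ a$ and $z<n$. For a play $P$, let $E(P)$ be the concatenation of the $E(P(i))$.

The play $E(P)$ is always tame. If $P$ is complete, then so is $E(P)$: the truncated moves are safe and cover the nonstandard points $\preceq a$, and every $m_z$ appears because the codes in $P$ are unbounded. Inserting passes and upper moves preserves both tameness and completeness. Note that the jump of the frame computes $C_\gamma$ and $E$.

\subsection{Coding by delays}

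We use one frame to make the output of $\Psi$ keep pace with its input, and a second frame to do the coding.

\begin{dfn}
An operator $\Psi$ is \emph{regular above} a nonstandard point $b$ if $|\Psi(\sigma)|=|\sigma|$ for all $\sigma$ and, for every $n$, there is a point $z\succ b$ that is not covered by $\Psi(\sigma)$ for any $\sigma$ whose moves all have codes at most $n$. We write $h(n)$ for the least number $z$ with this property.
\end{dfn}

\begin{lem}\label{lem:regular}
Let $\Psi$ be a $Z$-computable operator with a frame $F$. Then $(Z\oplus F)'$ computes a transducer $\Delta$ and a regular operator $\Psi^*$ such that $\Psi^*(P)=\Psi(\Delta(P))$ for every infinite play $P$.
\end{lem}

\begin{proof}
Let $\Delta(\langle\rangle)=\langle\rangle$ and $\Delta(\sigma m)=\Delta(\sigma)E(m)\tau$, where $\tau$ is the first sequence of upper moves that makes $|\Psi(\Delta(\sigma m))|>|\sigma|$. Such a $\tau$ exists by induction and Lemma~\ref{lem:frame}(3). Then $\Delta$ is a transducer, and we let $\Psi^*(\sigma)=\Psi(\Delta(\sigma))\uhr|\sigma|$.

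Given $n$, choose an $\alpha_i$ that is covered by none of the finitely many plays $E(m)$ for which $m$ has code at most $n$. If $\sigma$ uses only such moves $m$, then $\Delta(\sigma)$ does not cover $\alpha_i$, and so neither does $\Psi^*(\sigma)$. Thus $\Psi^*$ is regular above $a$.
\end{proof}

In the next proof, each bit is coded by a race between two events in the output. One is a \emph{signal}, which we can postpone by withholding some $\alpha_i$. The other is the expiry of a \emph{clock}. We can bring this about using upper moves alone, and we can prevent it by playing slowly enough. The clock rests on the observation, used in \cite[4.46]{CFT23}, that a sufficiently fast-growing function yields a descending sequence.

\begin{lem}\label{lem:coding}
Let $\Psi$ be a $Z$-computable operator that is regular above $b$, and let $F$ be a frame for $\Psi$ below $b$ with $Z\oplus F$ hyperlow. Then the conclusion of Proposition~\ref{prop:step} holds for $Z$ and $\Psi$.
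\end{lem}

\begin{proof}
The set $Z^*=(Z\oplus F)'$ is hyperlow and computes $h$. Fix $\delta$ as in Lemma~\ref{lem:overspill}(2) for $Z^*$. By Gandy's theorem, fix a descending sequence $f$ below $\delta$ such that $Z^*\oplus f$ is hyperlow. Our transducer will be computable from $Z^*\oplus f$.

A finite tame play $\sigma$ is \emph{ready} if
\begin{itemize}
\item some $\alpha_i<|\sigma|$ is not covered by $\sigma$; and
\item $h(n)<|\sigma|$, where $n$ is the largest code of a move in $\sigma$.
\end{itemize}
Appending a pass preserves readiness. If $\sigma$ and $m$ are tame, then $\sigma$ followed by sufficiently many passes and then $m$ is ready. Fix $s_0>0$ such that the play consisting of $s_0$ passes is ready.

Let $Q$ be a play. For $c\in\{a,b\}$, let $w_c(t)$ be the least $t'$, if any, such that $t<t'\le|Q|$ and $Q\uhr t'$ covers every $z\succ c$ with $z<t$. The \emph{signals} of $Q$ are $s_0$ and the numbers $s_{k+1}=w_a(s_k)$. The \emph{clock started at $s$} is the sequence given by $t_0=s$ and $t_{j+1}=w_b(t_j)$. It has \emph{expired by time $t$} if, for some $j$ with $t_j$ defined and at most $t$, there is no sequence
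\[
\delta\succ x_0\succ\dots\succ x_{j-1}\qquad\text{with } x_i<t_{i+1}\text{ for all }i<j.
\]
From $Q\uhr t$ we can compute which numbers up to $t$ are signals and which clocks have expired by time $t$.

\smallskip
\emph{Construction.} Given $P$, we build $R=\Delta(P)$. Signals and clocks will refer to $Q=\Psi(R)$. Since $Q\uhr t=\Psi(R\uhr t)$, we can follow them as we go. Let $X$ be the join of $Z$ with the graph of $R$, coded so that $X(k)$ depends only on $Z$ and $R\uhr(k+1)$. As $s_k>k$, we know $X(k)$ once we have built $R\uhr s_k$.

Call the terms $e_0,e_1,\dots$ of $E(P)$ the \emph{scheduled moves}. We begin with $s_0$ passes. Then, with $\sigma$ the play built so far, we repeatedly do the following.
\begin{enumerate}
\item If $|\sigma|$ is a signal $s_k$ and $X(k)=1$, we make a \emph{detour}. For each $z\succ b$ in turn, we append the first nonempty sequence of upper moves that makes the output of $\Psi$ cover $z$. We stop as soon as one of these sequences leaves the clock started at $s_k$ expired.
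\item Otherwise, let $e_j$ be the next scheduled move. If $|\sigma|\ge f(j)$ and $\sigma e_j$ is ready, we append $e_j$. If not, we append a pass.
\end{enumerate}

\begin{claim}
Every detour ends.
\end{claim}

\begin{proof}
The points $z\succ b$ are outside $C_\gamma$, so each search succeeds by Lemma~\ref{lem:frame}(2). An endless detour would give an infinite $Z^*$-computable play whose image covers every $z\succ b$, since a detour makes no use of $f$ or $P$. The clock $(t_j)$ would then be total and $Z^*$-computable, and it would never expire. So the finite descending sequences below $\delta$ with $x_i<t_{i+1}$ would form an infinite tree that is computable and computably bounded relative to $Z^*$. This tree would have a path arithmetic in $Z^*$, contrary to the choice of $\delta$.
\end{proof}

\begin{claim}\label{claim:ready}
If $s_k$ is defined, then $R\uhr s_k$ is ready and is not reached during a detour. If $s_{k+1}$ is also defined, then a scheduled move is played at some position in $[s_k,s_{k+1})$.
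\end{claim}

\begin{proof}
We use induction on $k$. The first statement is clear for $k=0$. Suppose it holds for $k$, and fix $\alpha_i<s_k$ not covered by $R\uhr s_k$. Passes and upper moves do not cover $\alpha_i$. By Lemma~\ref{lem:frame}(1), $Q$ cannot cover $\alpha_i$ until the next scheduled move has been played. Since $\alpha_i\succ a$, the signal $s_{k+1}$ cannot occur until then either. The play is ready just after that move, and from there until $s_{k+1}$ we use only rule (2), which preserves readiness.
\end{proof}

There is thus at most one detour while we wait to play any given scheduled move, so every scheduled move is eventually played. For a nonempty finite play $\rho$, we let $\Delta(\rho)$ be the play built up to the last scheduled move of $E(\rho)$, and we let $\Delta(\langle\rangle)=\langle\rangle$. Then $\Delta(P)$ is $E(P)$ with passes and upper moves inserted, so $\Delta$ is a transducer.

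Now suppose that $P$ and $Q$ are complete. Since $a$ is nonstandard, all the signals are defined.

\begin{claim}
$X(k)=1$ if and only if the clock started at $s_k$ has expired by time $s_{k+1}$.
\end{claim}

\begin{proof}
If $X(k)=1$, then the clock expires during the detour, which ends before $s_{k+1}$ by Claim~\ref{claim:ready}.

Suppose $X(k)=0$. Then only rule (2) is used from $s_k$ to $s_{k+1}$, so $R\uhr t$ is ready whenever $s_k\le t\le s_{k+1}$. Consider any $i$ with $t_{i+1}\le s_{k+1}$, and let $n$ be the largest code in $R\uhr t_i$. We have $h(n)\succ b$ and $h(n)<t_i$, so $Q\uhr t_{i+1}$ covers $h(n)$. By the definition of $h$, some move of $R\uhr t_{i+1}$ has code greater than $n$. This must be a scheduled move at a position in $[t_i,t_{i+1})$.

The same holds for each smaller $i$, so $R\uhr t_{i+1}$ contains at least $i+1$ scheduled moves. One of them is $e_i$, which was played at a position no smaller than $f(i)$. Hence $f(i)<t_{i+1}$, and the initial segments of $f$ show that the clock has not expired by time $s_{k+1}$.
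\end{proof}

The criterion in this claim uses only $Q$ and the numbers $a$, $b$, $\delta$, and $s_0$. So $Q$ computes $X\equiv_T Z\oplus\Delta(P)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
If $W$ is not good for $\Psi$, we use Lemma~\ref{lem:dichotomy}(1). Otherwise, Lemmas~\ref{lem:dichotomy}(2) and~\ref{lem:regular} give a hyperlow $Z_1\ge_TZ$ that computes a transducer $\Delta_1$ and a regular operator $\Psi^*$ with $\Psi^*(P)=\Psi(\Delta_1(P))$ for all infinite $P$.

If $W$ is not good for $\Psi^*$, we obtain $\Delta_2$ from Lemma~\ref{lem:dichotomy}(1). Otherwise, we obtain it from Lemmas~\ref{lem:dichotomy}(2) and~\ref{lem:coding}, applied to $Z_1$ and $\Psi^*$. In both cases $Z_1\oplus\Delta_2$ is hyperlow. If $P$ and $\Psi^*(\Delta_2(P))$ are complete, then the latter computes $Z_1\oplus\Delta_2(P)$ and hence $Z\oplus\Delta_1(\Delta_2(P))$. So we may take $\Delta=\Delta_1\circ\Delta_2$.
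\end{proof}

\subsection{Building the degree}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
By Gandy's theorem, there is a hyperlow $Z_0$ that computes the given hyperlow set and an $\sH$-ranking. Let $\Psi_n(\sigma)$ be the longest play of length at most $|\sigma|$ computed by $\Phi_n^{Z_0\oplus\sigma}$ in $|\sigma|$ steps. Every infinite play computable from $Z_0\oplus P$ is then $\Psi_n(P)$ for some $n$. Fix a complete play $P^*\le_T\sO$.

We build transducers $\Delta_n$ and hyperlow sets $Z_{n+1}=Z_n\oplus\Delta_n$. For $m\le n$, write $\Gamma_{m,n}=\Delta_m\circ\dots\circ\Delta_{n-1}$, where $\Gamma_{n,n}$ is the identity.

At step $n$, apply Proposition~\ref{prop:step} to $Z_n$ and $\Psi_n\circ\Gamma_{0,n}$ to obtain $\Delta$. For each $m\le n$, the play $\Gamma_{m,n}(\Delta(P^*))$ is complete. Choose a finite $\sigma\subset P^*$ so long that each $\Gamma_{m,n}(\Delta(\sigma))$ covers all nonstandard $z<n$, and let $\Delta_n(\tau)=\Delta(\sigma\tau)$. Since $\sigma P$ is complete whenever $P$ is, $\Delta_n$ also satisfies the conclusion of the proposition.

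Let $P_m=\bigcup_{n\ge m}\Gamma_{m,n}(\langle\rangle)$. This is an increasing union of initial segments of complete plays, so it is safe. It covers every nonstandard point by our choices of $\sigma$. Thus each $P_m$ is complete, and $P_m=\Delta_m(P_{m+1})$. By Lemma~\ref{lem:plays}, $\bd=\deg(Z_0\oplus P_0)$ is uniformly high for isomorphism.

Suppose $\bc\le\bd$ is uniformly high for descending sequences. Then $\bc$ computes a complete play $Q$, and for some $n$ we have
\[
Q=\Psi_n(P_0)=(\Psi_n\circ\Gamma_{0,n})(\Delta_n(P_{n+1})).
\]
By the choice of $\Delta_n$, the play $Q$ computes $Z_n\oplus P_n$. Since $Z_n$ computes $Z_0$ and $\Gamma_{0,n}$, it follows that $Q$ computes $Z_0\oplus P_0$. So $\bc=\bd$.

To obtain a degree below $\sO$, we take the given hyperlow set to be empty and use the effective form of Gandy's theorem \cite[2.10]{CFT23}: every nonempty $\Sigma^1_1(Z)$ class has a member $X$ with $\sO^{Z\oplus X}\le_T\sO^Z$, uniformly in an index for the class. Since also $\sO^{Z'}\le_T\sO^Z$ uniformly, we can keep an index for a reduction $\sO^Z\le_T\sO$ for every parameter $Z$ in the construction.

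The only choice that needs comment is the one between the two cases of Lemma~\ref{lem:dichotomy}. We used the goodness of $W$ only to obtain a frame, and the frames below a given point form a $\Sigma^1_1(Z)$ class. So $\sO$ can ask whether there is such a frame and select one if there is. If there is none, then $W$ is not good, and $\sO$ can search for a counterexample. The points $\delta$ and the plays $\sigma$ can also be found by $\sO$-computable searches. Hence $\bd\le\deg(\sO)$. The inequality is strict because $\deg(\sO)$ is reticently high, and so it has a smaller uniformly high degree below it by Theorem~\ref{thm:PA}.
\end{proof}

There are continuum many hyperlow sets, and each degree computes only countably many of them. Also, a degree that is PA over $\bc$ lies strictly above $\bc$. This gives the following.

\begin{cor}\label{cor:many}
The class of degrees that are uniformly high for isomorphism has continuum many minimal elements that are not PA over any degree that is uniformly high for descending sequences. In particular, the converse of Theorem~\ref{thm:known}(3) fails in the uniform case.
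\end{cor}

\section{Summary of results and future directions}\label{sec:end}

The degrees that are high for isomorphism are exactly the upper bounds of $\beta$-models. Of the four forms of highness for isomorphism, the uniform one is the only one with minimal degrees (Corollaries~\ref{cor:nomin}, \ref{cor:converse}, and~\ref{cor:many}). Our methods leave the following questions open.

\begin{Q}
Does every degree that is uniformly high for isomorphism bound one that is minimal with this property?
\end{Q}

\begin{Q}
Is every degree that is high for isomorphism PA over another such degree?
\end{Q}

\begin{Q}
Is there a minimal degree among those that are high for descending sequences?
\end{Q}

\end{document}
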